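\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\N}{{\mathbb{N}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\eps}{{\varepsilon}}
\newcommand\qtq[1]{{\quad\text{#1}\quad}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\numberwithin{equation}{section}

\begin{document}

\title[Prescribed blowup curves for NLW]{A short construction of nonlinear waves that blow up on a prescribed curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Killip and Vi\c{s}an proved that every sufficiently regular, uniformly space-like curve is the blowup curve of a solution to
$$
u_{tt}-u_{xx}-\tfrac{2(p+2)}{p^2}|u|^pu=0, \qquad p>0.
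$$
We give a short proof of their theorem, using only a finite expansion, d'Alembert's formula, and the contraction mapping principle.

The same argument covers $C^k$ curves for every $p>0$ and $3+4/p<k\leq\infty$. In particular, it removes the assumption that $4/p$ is not an integer when $k$ is finite.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the focusing wave equation on the line,
\begin{equation}\label{nlw}
u_{tt}-u_{xx}-\tfrac{2(p+2)}{p^2}|u|^pu=0,
\end{equation}
with an arbitrary power $p>0$. The constant is normalized so that $(T-t)^{-2/p}$ is a solution. Lorentz boosts turn this into the solutions
$$
u(t,x)=(1-\beta^2)^{1/p}(T+\beta x-t)^{-2/p}, \qquad |\beta|<1,
$$
so every space-like line is a blowup curve. One would like to replace the line by a general graph $\{t=\sigma(x)\}$. We call such a graph \emph{uniformly space-like} if $\sup_x|\sigma'(x)|<1$.

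The regularity of the blowup curve of a given solution was studied by Caffarelli and Friedman \cite{CF} and by Merle and Zaag \cite{MZ}, among others. The converse problem of prescribing the curve goes back to Kichenassamy and Littman \cite{KL}, who treated analytic hypersurfaces by Fuchsian reduction. Sobolev versions for particular nonlinearities can be found in \cite[Chapter~10]{K}. Killip and Vi\c{s}an \cite{KV} solved the problem for \eqref{nlw} when $\sigma$ is smooth, and also when $\sigma\in C^k$ with $k>3+4/p$ and $4/p\notin\N$. Later constructions rest on energy estimates and work locally in higher dimensions, but ask for more derivatives of $\sigma$. Cazenave, Martel, and Zhao \cite{CMZ} treat energy-subcritical and critical powers in dimensions up to four, while Kadar and Li \cite{KaLi} treat all powers and dimensions and also prove stability.

Our purpose is to give a simpler proof of the main theorem of \cite{KV}, in the following slightly stronger form.

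\begin{theorem}[Blowup on a prescribed curve]\label{T:main}
Let $p>0$ and $k\in\N\cup\{\infty\}$ satisfy $k>3+\frac4p$, and let $\sigma\in C^k(\R)$ have a uniformly space-like graph. Then one can find $\sigma_0\in C^k(\R)$, with $\sigma_0<\sigma$ and a uniformly space-like graph, and a positive solution
$$
u\in C^{\lceil k-3-4/p\rceil}\bigl(\{\sigma_0(x)\leq t<\sigma(x)\}\bigr)
$$
of \eqref{nlw} such that
\begin{equation}\label{blowup}
\lim_{t\nearrow\sigma(x)}\bigl(\sigma(x)-t\bigr)^{\frac2p}u(t,x)=\bigl(1-|\sigma'(x)|^2\bigr)^{\frac1p} \qtq{for every} x\in\R.
\end{equation}
\end{theorem}

\begin{remarks}
1. This contains \cite[Theorem~1.1]{KV}, where the regularity is $C^{\lfloor k-3-4/p\rfloor}$ and finite $k$ is allowed only if $4/p\notin\N$.

2. The solution is smooth if $k=\infty$, and it is always at least $C^1$. When it is only $C^1$, the equation holds pointwise with the wave operator read as $(\partial_t+\partial_x)(\partial_t-\partial_x)$, and hence also in the sense of distributions.

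3. The higher derivatives of $\sigma$ are not assumed to be bounded on $\R$.
\end{remarks}

The proof also yields the application to Cantor sets in \cite[Corollary~1.2]{KV}. For higher-dimensional analogues, see \cite{CMZ2}.

\begin{corollary}[Prescribed first blowup set]\label{C:Cantor}
Let $p>0$ and let $E\subseteq\R$ be closed and non-empty. For some $T>0$, equation \eqref{nlw} has a smooth solution on $[0,T)\times\R$ that extends smoothly across $\{T\}\times(\R\setminus E)$ and satisfies $u(t,x)\to\infty$ as $t\nearrow T$ for each $x\in E$.
\end{corollary}

We keep the plan of \cite{KV}, which is to flatten the curve, build a parametrix, and correct it by contraction. There, the parametrix is obtained from the extension theorems of Whitney and Borel, and the correction from a Bessel-function analysis of a wave equation with a singular potential. Three observations let us do without these tools.

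First, we use a \emph{null} coordinate along the curve (Section~\ref{S:coordinates}). The wave operator then contains only one tangential derivative. Each term of the usual Fuchsian expansion \cite{KL,K} costs one derivative of $\sigma$, and so does the truncation error. A finite sum therefore serves as the parametrix, even at the lowest regularity (Section~\ref{S:parametrix}). We stop at order $J=\lfloor 2+4/p\rfloor$, as is done in \cite{CMZ}, but need $J+2$ derivatives of $\sigma$ in place of the $2J+3$ assumed there.

Second, the singular potential can be treated as a perturbation (Section~\ref{S:estimates}). With $a=2/p$, this potential is $(a+1)(a+2)s^{-2}$, where $\{s=0\}$ is the blowup curve. The \emph{free} Duhamel operator sends $s^{\gamma-2}$ to $s^\gamma/[\gamma(\gamma-1)]$. Their composition is thus a contraction on functions of size $s^\gamma$ as soon as $\gamma>a+2$, and the hypothesis $k>3+4/p$ provides just this much accuracy. Absorbing a singular coefficient into a power weight is a standard Fuchsian device; see \cite{K,KaLi} for versions based on energy estimates. The point here is that d'Alembert's formula does it with no loss in the exponent.

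Third, we contract in a Banach algebra whose norm is a truncated form of the classical majorant norm of Cauchy--Kovalevskaya theory. The constants do not depend on the number of derivatives, so one estimate gives existence and all tangential regularity on a fixed domain (Section~\ref{S:construction}). In particular, the case $k=\infty$ needs no infinite expansion.

\subsection*{Notation}
Throughout, $p$ and $k$ are as in Theorem~\ref{T:main}, and
$$
a:=\tfrac2p, \qquad A:=a(a+1)(p+1)=(a+1)(a+2), \qquad J:=\lfloor 2a+2\rfloor, \qquad n:=k-2-J.
$$
The coefficient in \eqref{nlw} is $a(a+1)$. Since $k>2a+3\geq J+1$, we have $n\geq0$; moreover, $n+1=\lceil k-3-4/p\rceil$. Since $J+1>2a+2$, we may fix $\gamma=\gamma(p)$ with
\begin{equation}\label{gamma}
a+2<\gamma<J+1-a.
\end{equation}

\section{Coordinates adapted to the blowup curve}\label{S:coordinates}

Like \cite{KV}, we write the curve as a graph in null coordinates. We then keep one of the null coordinates as the tangential variable.

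\begin{proposition}[Reduction to a half-plane]\label{P:coordinates}
Let $\sigma$ be as in Theorem~\ref{T:main}. There are a positive function $b\in C^{k-1}(\R)$ and a $C^k$ diffeomorphism $\Phi:(t,x)\mapsto(s,y)$ of $\R^2$, taking $\{t<\sigma(x)\}$ onto $\{s>0\}$, such that
\begin{equation}\label{box}
\partial_t^2-\partial_x^2=b(y)^p\,\partial_s(\partial_s+\partial_y)
\end{equation}
and, for each fixed $x$,
\begin{equation}\label{rate}
\lim_{t\nearrow\sigma(x)}b(y)\Bigl(\frac{\sigma(x)-t}{s}\Bigr)^{a}=\bigl(1-|\sigma'(x)|^2\bigr)^{\frac1p}.
\end{equation}
\end{proposition}

\begin{proof}
The maps $x\mapsto x\pm\sigma(x)$ are increasing $C^k$ diffeomorphisms of $\R$. Hence so is the function $h$ defined by $h(x-\sigma(x))=x+\sigma(x)$. Define $b$ by $b(h(\eta))^p=4h'(\eta)$; explicitly,
\begin{equation}\label{b}
b\bigl(x+\sigma(x)\bigr)^p=4h'\bigl(x-\sigma(x)\bigr)=4\,\frac{1+\sigma'(x)}{1-\sigma'(x)}.
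\end{equation}
The diffeomorphism $\Phi$ is given by
$$
y=h(x-t) \qtq{and} s=h(x-t)-(x+t).
$$
As $s$ vanishes at $t=\sigma(x)$ and $\partial_ts=-(1+h')<0$, we have $s>0$ exactly when $t<\sigma(x)$. By the chain rule,
$$
\partial_t+\partial_x=-2\partial_s \qtq{and} \partial_t-\partial_x=-\tfrac12b(y)^p(\partial_s+\partial_y),
$$
which gives \eqref{box}. The formula for $\partial_ts$ also shows that the limit in \eqref{rate} is $[4h'/(1+h')^2]^{1/p}$, with $h'$ evaluated at $x-\sigma(x)$. By \eqref{b}, the quantity in brackets equals $1-|\sigma'(x)|^2$.
\end{proof}

It therefore suffices to find a positive solution of
\begin{equation}\label{mnlw}
Lv=a(a+1)\,b(y)^{-p}\,v^{p+1}, \qtq{where} L:=\partial_s(\partial_s+\partial_y),
\end{equation}
that behaves like $b(y)s^{-a}$ as $s\searrow0$.

\section{A finite parametrix}\label{S:parametrix}

We write $F\in C^n_y$ if $\partial_y^\ell F$ exists and is jointly continuous in $(s,y)$ for every integer $0\leq\ell\leq n$. This class is closed under products and under composition with smooth functions.

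Put $\chi_j(s)=s^j$ for $0\leq j\leq J$, with one exception: if $J=2a+2$, that is, if $4/p\in\N$, put $\chi_J(s)=s^J\log s$. Our parametrix is
\begin{equation}\label{V}
V=s^{-a}\sum_{j=0}^Jc_j(y)\chi_j(s)=bs^{-a}(1+X), \qtq{where} c_0=b \qtq{and} X=\sum_{j=1}^J\frac{c_j}{b}\chi_j.
\end{equation}
Note that $X$ extends continuously by zero to $s=0$. On the relatively open set $U:=\{(s,y):s\geq0,\ |X|<1\}$ we define the normalized error by $R(0,y):=0$ and
\begin{equation}\label{R}
R:=s^{2-\gamma}\bigl[LV-a(a+1)b^{-p}V^{p+1}\bigr] \qtq{for} s>0.
\end{equation}

\begin{proposition}[Parametrix]\label{P:parametrix}
Let $b\in C^{k-1}(\R)$ be positive. One can choose $c_1,\ldots,c_J\in C^{n+1}(\R)$ so that $X,R\in C^n_y(U)$. Moreover, $X$ and $R$ tend to zero as $s\searrow0$ at a rate that depends only on $p$ and on bounds for $b^{-1},b,b',\ldots,b^{(J+1)}$ at the point $y$.
\end{proposition}

\begin{proof}
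Since $(j-a)(j-a-1)-A=(j+1)(j-2a-2)$, we have
$$
s^{a+2}(s^{-a}\chi_j)''-A\chi_j=\kappa_js^j \qtq{for} 1\leq j\leq J,
$$
where $\kappa_j=(j+1)(j-2a-2)$, except that $\kappa_J=J+1$ in the logarithmic case. In either case, no $\kappa_j$ vanishes. Substituting \eqref{V} into \eqref{R} and using $ap=2$ gives
\begin{equation}\label{expand}
\begin{aligned}
s^{\gamma+a}R={}&\sum_{j=1}^J\bigl[\kappa_jc_j+(j-1-a)c_{j-1}'\bigr]s^j+c_J'\,s^{a+2}(s^{-a}\chi_J)'\\
&-a(a+1)\,b\,\bigl[(1+X)^{p+1}-1-(p+1)X\bigr].
\end{aligned}
\end{equation}
By Taylor's theorem, there is $g\in C^\infty((-1,1))$ such that
\begin{equation}\label{taylor}
(1+X)^{p+1}-1-(p+1)X=\sum_{i=2}^J\tbinom{p+1}{i}X^i+X^{J+1}g(X).
\end{equation}

Call a function \emph{negligible} if it is a finite sum of terms $s^i(\log s)^\ell Q$, where $i\geq J+1$, $\ell\geq0$, and $Q$ is a polynomial in $b^{-1},c_0,\ldots,c_J,c_J'$, and $g(X)$. The term containing $c_J'$ in \eqref{expand} is negligible. Now multiply out the powers of $X$ on the right of \eqref{taylor}. They are all at least quadratic, so every product involving $\chi_J$ is negligible, and a product of order $s^j$ can involve only $c_1/b,\ldots,c_{j-1}/b$. Thus, up to a negligible function, \eqref{taylor} equals $\sum_{j=1}^JP_js^j$, where $P_1=0$ and $P_j$ is a polynomial in $c_1/b,\ldots,c_{j-1}/b$. We make $s^{\gamma+a}R$ negligible by defining recursively
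$$
c_j:=\kappa_j^{-1}\bigl[a(a+1)\,b\,P_j-(j-1-a)c_{j-1}'\bigr] \qtq{for} 1\leq j\leq J.
$$

By induction, $c_j$ is a polynomial in $b^{-1},b,b',\ldots,b^{(j)}$. As $k-1-J=n+1$, all $c_j$ belong to $C^{n+1}(\R)$. Consequently, $X$ and each factor $Q$ belong to $C^n_y(U)$. Finally, $R$ is a finite sum of terms $s^{i-\gamma-a}(\log s)^\ell Q$ with $i\geq J+1$, and the exponents $i-\gamma-a$ are positive by \eqref{gamma}. Hence $R\in C^n_y(U)$. The claim about the rate follows as well, since $g$ and all the polynomials above depend only on $p$.
\end{proof}

\section{A weighted estimate for the free wave equation}\label{S:estimates}

For $s_0>0$ and $y_0\in\R$, let
$$
\Delta(s_0,y_0):=\{(s,y): s>0,\ y_0-s_0+s<y<y_0\}.
$$
This is the open triangle bounded by $\{s=0\}$ and the two characteristics of $L$ through $(s_0,y_0)$. The word \emph{triangle} will always refer to such a set. If a triangle contains $(s,y)$, then it contains $\Delta(s,y)$.

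Given a triangle $\Delta$, an integer $d\geq0$, and $\mu>0$, let $B$ be the Banach space of functions $G\in C^d_y(\Delta)$ for which
$$
\|G\|:=\sum_{\ell=0}^d\frac{\mu^\ell}{\ell!}\sup_\Delta|\partial_y^\ell G|<\infty.
$$
Leibniz's rule gives $\|FG\|\leq\|F\|\,\|G\|$, and $\|1\|=1$. Since $|\binom pi|\leq p(p+1)\cdots(p+i-1)/i!$, the binomial series shows that
\begin{equation}\label{power}
\|(1+G)^p\|\leq(1-\|G\|)^{-p} \qtq{whenever} \|G\|<1.
\end{equation}

\begin{lemma}[Weighted Duhamel formula]\label{L:duhamel}
For $G\in B$ and $(s,y)\in\Delta$, define
$$
KG(s,y):=s^{-\gamma}\int_0^s\int_{y-s+r}^{y}r^{\gamma-2}G(r,y')\,dy'\,dr.
$$
Then $KG\in B$ and
\begin{equation}\label{K bound}
\|KG\|\leq\frac{\|G\|}{\gamma(\gamma-1)}.
\end{equation}
Moreover, $w:=s^\gamma KG$ is $C^1$ on $\Delta$, with $w_s,w_y\in C^d_y(\Delta)$ and $Lw=s^{\gamma-2}G$.
\end{lemma}

\begin{proof}
The substitution $r=\theta s$, $y'=y-\tau s$ gives
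$$
KG(s,y)=\int_0^1\int_0^{1-\theta}\theta^{\gamma-2}G(\theta s,y-\tau s)\,d\tau\,d\theta.
$$
By dominated convergence, $K$ preserves $B$ and commutes with $\partial_y$. The weight has total mass $\int_0^1\theta^{\gamma-2}(1-\theta)\,d\theta=1/[\gamma(\gamma-1)]$, which proves \eqref{K bound}. Differentiating the original double integral, we find
$$
w_s=\int_0^sr^{\gamma-2}G(r,y-s+r)\,dr \qtq{and} w_s+w_y=\int_0^sr^{\gamma-2}G(r,y)\,dr.
$$
The remaining claims can be read off from these two formulae.
\end{proof}

\section{From the parametrix to the blowup solution}\label{S:construction}

We first solve \eqref{mnlw} and then deduce the results of the introduction. Let $V$, $X$, and $R$ be as in Proposition~\ref{P:parametrix}, and set $Y:=s^{\gamma+a}/b(y)$. By \eqref{gamma} we have $\gamma(\gamma-1)>A$, so we may fix $\eps=\eps(p)\in(0,\frac12)$ with
\begin{equation}\label{eps}
A(1-2\eps)^{-p}\leq(1-\eps)\,\gamma(\gamma-1).
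\end{equation}
Call a triangle \emph{admissible} if the suprema of $|X|$, $|Y|$, and $|R|$ over it are all less than $\eps$, and let $\Omega$ be the union of the admissible triangles.

The functions $X$, $Y$, and $R$ are continuous on $U$ and vanish on $\{s=0\}$. Hence, for each $y_0$, the triangle $\Delta(2\delta,y_0+\delta)$ is admissible when $\delta$ is small. Its base is centered at $(0,y_0)$. Thus $\Omega$ contains the intersection of $\{s>0\}$ with a neighborhood of the line $\{s=0\}$.

\begin{theorem}[Blowup on a line]\label{T:line}
Let $b\in C^{k-1}(\R)$ be positive. Then \eqref{mnlw} has a positive solution $v\in C^{n+1}(\Omega)$ with $|v-V|\leq s^\gamma$.
\end{theorem}

\begin{proof}
We look for a solution of the form
$$
v=V+s^\gamma z=bs^{-a}(1+X+Yz) \qtq{with} |z|\leq1.
$$
Any such $v$ is positive on $\Omega$. By \eqref{R} and the identity $bs^{-a-2}=s^{\gamma-2}/Y$, it solves \eqref{mnlw} exactly when $L(s^\gamma z)=s^{\gamma-2}N(z)$, where
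$$
N(z):=-R+\frac{a(a+1)}{Y}\bigl[(1+X+Yz)^{p+1}-(1+X)^{p+1}\bigr].
$$
By Lemma~\ref{L:duhamel}, it is enough to solve $z=KN(z)$.

Fix an admissible triangle $\Delta$ and a finite integer $0\leq d\leq n$. The closure of $\Delta$ is a compact subset of $U$, so $X,Y,R\in B$. As $\mu\to0$, their norms converge to their suprema. We may therefore choose $\mu$ so that $\|X\|,\|Y\|,\|R\|<\eps$. For $z,\tilde z$ in the closed unit ball of $B$,
$$
N(z)-N(\tilde z)=A\,(z-\tilde z)\int_0^1\bigl(1+X+Y[\theta z+(1-\theta)\tilde z]\bigr)^p\,d\theta.
$$
Combining \eqref{power}, \eqref{K bound}, and \eqref{eps}, we obtain
$$
\|KN(z)-KN(\tilde z)\|\leq\frac{A(1-2\eps)^{-p}}{\gamma(\gamma-1)}\,\|z-\tilde z\|\leq(1-\eps)\|z-\tilde z\|.
$$
Also $\|KN(0)\|=\|KR\|\leq\eps$. Thus $z\mapsto KN(z)$ is a contraction of the closed unit ball into itself, and the iterates $z_0=0$, $z_{i+1}=KN(z_i)$ converge in $B$ to a fixed point.

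These iterates do not depend on $d$ or $\mu$. They also agree on the overlap of any two admissible triangles, by induction on $i$, because $KG(s,y)$ involves only the values of $G$ on $\Delta(s,y)$. The fixed points therefore define a single function $z$ on $\Omega$, with $|z|\leq1$. Applying Lemma~\ref{L:duhamel} to $G=N(z)$ for every $\Delta$ and $d$, and recalling that $c_j\in C^{n+1}$, we obtain a $C^1$ solution $v$ of \eqref{mnlw} with
\begin{equation}\label{tangential}
v_s,\,v_y\in C^n_y(\Omega).
\end{equation}

The equation supplies the remaining derivatives. Suppose that $v\in C^r(\Omega)$ for some integer $1\leq r\leq n$. As $v>0$, the right-hand side $F$ of \eqref{mnlw} is then $C^r$ as well. In the sense of distributions,
$$
\partial_s^i\partial_y^\ell v=-\partial_s^{i-1}\partial_y^{\ell+1}v+\partial_s^{i-2}\partial_y^\ell F \qtq{for} i\geq2.
$$
Consider the derivatives with $i+\ell=r+1$. They are continuous for $i\leq1$ by \eqref{tangential}, and hence for all $i$ by this identity and induction. So $v\in C^{r+1}(\Omega)$, and induction on $r$ gives $v\in C^{n+1}(\Omega)$.
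\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Take $\Phi$ and $b$ from Proposition~\ref{P:coordinates} and $v$ from Theorem~\ref{T:line}. By \eqref{box}, $u:=v\circ\Phi$ is a positive $C^{n+1}$ solution of \eqref{nlw} on the open set $\Phi^{-1}(\Omega)$. Since
$$
\Bigl|\frac{s^av(s,y)}{b(y)}-1\Bigr|\leq|X|+|Y|\to0 \qtq{as} s\searrow0,
$$
locally uniformly in $y$, the limit \eqref{blowup} follows from \eqref{rate}.

It remains to choose $\sigma_0$. By compactness, for each $i\in\Z$ there is $r_i>0$ with
$$
\{(t,x):|x-i|\leq1,\ \sigma(x)-r_i\leq t<\sigma(x)\}\subseteq\Phi^{-1}(\Omega).
$$
Let $\phi:\R\to[0,1]$ be smooth and positive exactly on $(-1,1)$, and set
$$
\sigma_0(x):=\sigma(x)-\sum_{i\in\Z}\min\bigl(\tfrac12r_i,\delta\bigr)\,\phi(x-i)
$$
with $\delta>0$. At each $x$, either one or two terms of the sum are non-zero. Hence $\sigma_0<\sigma$, the region $\{\sigma_0(x)\leq t<\sigma(x)\}$ lies in $\Phi^{-1}(\Omega)$, and $\sup|\sigma_0'|\leq\sup|\sigma'|+2\delta\sup|\phi'|<1$ once $\delta$ is small.
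\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:Cantor}]
Following \cite{KV}, we use a nearly flat curve whose minimum is attained exactly on $E$. Write $\R\setminus E$ as a countable union of bounded open intervals, and take a smooth non-negative bump function that is positive exactly on each one. Summing these with sufficiently small positive weights produces a smooth $\psi:\R\to[0,1]$ with zero set $E$, with every derivative bounded, and with $|\psi'|\leq\frac12$. Let $\sigma=T(1+\psi)$, where $0<T\leq1$.

By \eqref{b}, we have $\frac13\leq h'\leq3$, and $b^{-1},b,\ldots,b^{(J+1)}$ are bounded uniformly in $y$ and $T$. By Proposition~\ref{P:parametrix}, there is thus $\delta>0$, independent of $T$, such that every triangle of height at most $\delta$ is admissible. In particular, $\Omega\supseteq\{0<s<\delta\}$. On the region $\{0\leq t<\sigma(x)\}$ we have $0<s\leq4(\sigma(x)-t)\leq8T$, because $|\partial_ts|=1+h'\leq4$. For $T<\delta/8$, the solution $u=v\circ\Phi$ is therefore defined and smooth on this whole region. Since $\sigma=T$ on $E$ and $\sigma>T$ elsewhere, the corollary follows from \eqref{blowup}.
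\end{proof}

\end{document}
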